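\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\def\norm#1{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Gaussian energy, designs and determinants]{Gaussian energy, spherical designs and the determinant of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is a critical point of every Gaussian energy exactly when all its
layers are spherical $2$-designs. We prove that the determinant of such a
lattice of rank $n$, scaled to be primitive and integral, has no prime factor
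larger than $n+1$. The bound is attained whenever $n+1$ is prime. It is
classical for lattices with an absolutely irreducible automorphism group, but
our proof assumes no symmetry. We deduce arithmetic restrictions, valid in
every dimension, on universally optimal lattices and periodic sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A configuration that is in equilibrium for one potential is seldom in
equilibrium for another. When it is in equilibrium for all of them, the usual
reason is a large symmetry group. One may ask which consequences of symmetry
follow from equilibrium alone. This paper answers that question for the primes
dividing the determinant of a lattice.

\subsection{Universally optimal lattices}

The Gaussian energy of a lattice $L\subset\R^n$ is, up to an additive constant,
\[
\theta(t,L)=\sum_{x\in L}e^{-\pi t\norm{x}^2},\qquad t>0 .
\]
We call a lattice of covolume $1$ \emph{universally optimal} if it minimizes
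$\theta(t,\cdot)$ among lattices of covolume $1$ for every $t$. Such lattices
exist in dimension $2$ \cite{Mon}, in dimension $4$ \cite{LW}, and in
dimensions $8$ and $24$ \cite{CKMRV}. There is none in dimension $3$
\cite{SS} or in dimension $9$ \cite{Gar}. These negative results rest on
knowing the densest lattice packing. In higher dimensions that information is
usually unavailable, so one needs restrictions that do not depend on it.

\subsection{Lattices whose layers are designs}

A universally optimal lattice is a critical point of $\theta(t,\cdot)$ for all
$t$. Equivalently, each of its \emph{layers}, the sets of vectors of a given
nonzero length, is a spherical $2$-design. Coulangeon and Lazzarini \cite{CL}
call such lattices \emph{fully critical}. They raise the problem of classifying
them and solve it by computation up to dimension $6$.

A fully critical lattice is proportional to an integral lattice, which we take
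to be primitive. The standard examples come from finite groups, and for them
the following is classical (see \cite{Feit} for such arguments).

\begin{theorem}\label{classical}
If $\Aut(L)$ acts absolutely irreducibly on a primitive integral lattice $L$
of rank $n$, then every prime divisor of $\det L$ is at most $n+1$.
\end{theorem}

Indeed, a prime $p>n+1$ does not divide the order of $\Aut(L)$. So $L/pL$ is a
simple module, and the form has no radical modulo $p$.

This argument does not cover all fully critical lattices, because they need not
have any symmetry. For instance, the even unimodular lattices of rank $32$
without roots are fully critical \cite{Ven}, and Bacher \cite{Bac} found one
with automorphism group $\{\pm1\}$.

We prove that the conclusion of Theorem~\ref{classical} holds for every fully
critical lattice (Corollary~\ref{smooth}). It follows from
Theorem~\ref{main}, which also constrains the elementary divisors and applies
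to weighted lattices. Theorems~\ref{univ} and~\ref{periodic} give the
consequences for universal optimality. These are necessary conditions only: we
do not complete the classification asked for in \cite{CL}, and we do not decide
whether a universally optimal lattice exists in any new dimension.

The proof compares two descriptions of the theta series modulo a prime $p$
dividing the determinant. The design property makes it a $p$-th power, while
the local structure of the lattice bounds its weight. The weight bound is a
variant of a congruence of Dummigan and Tiep \cite{DT} for lattices of prime
power level. Theta series that are annihilated modulo $p$ by the theta operator
have been studied in \cite{BKN,SP}. In \cite{SP} the congruence comes from an
automorphism of order $p$, and here the design property takes its place.

\section{Preliminaries}

\subsection{Designs and criticality}

All lattices have full rank in $\R^n$, with $n\ge2$. To treat periodic sets at
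the same time as lattices, we allow multiplicities.

\begin{defn}
A \emph{weighted lattice} is a triple $(L,L_0,\nu)$, where $L_0\subset L$ are
lattices and $\nu:L\to\Z_{\ge0}$ is an even, $L_0$-periodic function with
$\nu(0)\neq0$. It is \emph{fully critical} if, for every $\alpha>0$,
\begin{equation}\label{design}
\sum_{x\in L,\ \norm{x}^2=\alpha}\nu(x)\,xx^t
=\frac{\alpha}{n}\Bigl(\sum_{x\in L,\ \norm{x}^2=\alpha}\nu(x)\Bigr)I_n .
\end{equation}
\end{defn}

A lattice is identified with $(L,L,1)$. In that case \eqref{design} says that
every layer is a $2$-design. The next lemma is well known, see \cite{CL}.

\begin{lemma}\label{crit}
A weighted lattice is fully critical if and only if, for every $t>0$, the
identity is a critical point of the function
\[
g\longmapsto\sum_{x\in L}\nu(x)e^{-\pi t\norm{gx}^2}
\]
on $\mathrm{SL}_n(\R)$. The dual of a fully critical lattice is fully critical.
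\end{lemma}

\begin{proof}
Criticality means that $\sum_x\nu(x)(x^tHx)e^{-\pi t\norm{x}^2}=0$ for every
symmetric matrix $H$ of trace zero. A Dirichlet series vanishes for all $t$
only if its coefficients vanish. So criticality for all $t$ means that the left
side of \eqref{design} is a scalar matrix for each $\alpha$, and the trace
determines the scalar. The second assertion follows from the Poisson formula
\[
\theta(t,gL^*)=\operatorname{covol}(L)\,t^{-n/2}\,
\theta\bigl(1/t,(g^t)^{-1}L\bigr).\qedhere
\]
\end{proof}

\subsection{Normalization}\label{normal}

Let $(L,L_0,\nu)$ be fully critical and let $G$ be the Gram matrix of a basis
of $L$. In the coordinates of this basis, the left side of \eqref{design} is an
integer matrix and $I_n$ is replaced by $G^{-1}$. Hence $G$ is proportional to
a rational matrix. We always rescale $L$ so that
\[
Q(x)=\tfrac12\norm{x}^2
\]
takes integer values on $L$ with greatest common divisor $1$. Then $G$ is
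\emph{even}, that is, integral with even diagonal. We put $\det L=\det G$. This
differs at most by a power of $2$ from the determinant of the primitive
integral scaling used in the introduction.

The \emph{level} $N$ is the least positive integer for which $NG^{-1}$ is even.
If $c$ is rational and $cG^{-1}$ is even, then $cI_n=G\cdot cG^{-1}$ is
integral. Thus
\begin{equation}\label{level}
\{c\in\Q : cG^{-1}\text{ is even}\}=N\Z .
\end{equation}
It follows that $NG^{-1}$ is a normalized Gram matrix for $L^*$, and that its
level is again $N$.

For an odd prime $p$, write $p^{a_1},\dots,p^{a_n}$ for the elementary divisors
of $G$ over $\Z_p$, with $a_1\le\dots\le a_n$. Since $Q$ is primitive, $a_1=0$.
We set
\[
a=a_n=v_p(N),\qquad v=\sum_{i=1}^n a_i=v_p(\det L),\qquad
W=\sum_{i=1}^n p^{a_i}.
\]
For the normalized dual lattice the exponents are $a-a_i$. So $a$ is unchanged
and $v$ becomes $an-v$.

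Finally, the theta series of the weighted lattice is
\[
\Theta(q)=\sum_{x\in L}\nu(x)q^{Q(x)}=\sum_{m\ge0}r(m)q^m,
\qquad q=e^{2\pi i\tau}.
\]

\subsection{Modular forms in characteristic $p$}

Let $p\ge5$ be a prime and let $M\ge3$ be prime to $p$. Denote by $R^k$ the
space of holomorphic modular forms of weight $k$ and full level $M$ over
$\overline{\F}_p$, on a fixed connected component of the modular curve. We use
the following facts from \cite[Chapters 1 and 2]{Katz1}.
\begin{enumerate}
\item $R^k=0$ for $k<0$, and $R^0$ consists of the constants.
\item A form in $R^k$ is determined by its expansion in $q^{1/M}$ at one cusp.
\item A classical form of weight $k$ on $\Gamma(M)$ with integer coefficients
at $\infty$ reduces to an element of $R^k$. Reduction is compatible with the
expansions at all cusps.
\item The Hasse invariant $A\in R^{p-1}$ has expansion $1$ at every cusp.
\end{enumerate}

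\begin{theorem}[Katz \cite{Katz2}]\label{katz}
Let $f\in R^k$ be a nonzero form whose expansion is annihilated by
$q\frac{d}{dq}$. Then $f=A^bg^p$ for some integer $b\ge0$ and some
$g\in R^\kappa$, with $k=b(p-1)+p\kappa$.
\end{theorem}

\begin{corollary}\label{iter}
Let $f\in R^k$ be a nonzero form whose expansion is a power series in
$q^{p^c}$. Then $f=A^bg^{p^c}$ for some integer $b\ge0$ and some
$g\in R^\kappa$, with $\kappa\ge0$ and $k=b(p-1)+p^c\kappa$.
\end{corollary}

\begin{proof}
The case $c=0$ is trivial. For $c\ge1$, Theorem~\ref{katz} gives
$f=A^{b_1}g_1^p$. The expansion of $g_1$ is the unique $p$-th root of that of
$f$, so it is a power series in $q^{p^{c-1}}$. Apply induction to $g_1$.
\end{proof}

\section{The theta series modulo a prime}

Throughout this section $(L,L_0,\nu)$ is fully critical and normalized as in
Section~\ref{normal}.

\subsection{Divisibility of the coefficients}

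\begin{lemma}\label{div}
For every $m\ge1$, the integer $nN$ divides $2m\,r(m)$. Consequently, for every
odd prime $p$, the reduction of $\Theta$ modulo $p$ is a power series in
$q^{p^a}$.
\end{lemma}

\begin{proof}
In lattice coordinates, \eqref{design} reads
\[
\sum_{x\in\Z^n,\ Q(x)=m}\nu(x)\,xx^t=\frac{2m\,r(m)}{n}\,G^{-1}.
\]
The vectors $x$ and $-x$ contribute equally, so the left side is an even
matrix. By \eqref{level}, $2m\,r(m)/n$ lies in $N\Z$. In particular $p^a$
divides $m\,r(m)$. So $p$ divides $r(m)$ unless $p^a$ divides $m$.
\end{proof}

\subsection{A bound for the weight}

The level of $\Theta$ is divisible by $p^a$. To apply Corollary~\ref{iter} we
must remove $p$ from the level, which we do at the cost of raising the weight
(compare \cite{DT}).

For positive integers $d,u$ and an integer $c$, put
\[
\vartheta_{u,c}(q)=\sum_{x\equiv c\ (\mathrm{mod}\ d)}q^{ux^2/d^2}.
\]
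In particular $\vartheta:=\vartheta_{1,0}=\sum_{x\in\Z}q^{x^2}$.

\begin{lemma}\label{weight}
Let $p$ be an odd prime not dividing $[L:L_0]$. There are positive integers
$d,u_1,\dots,u_n$ prime to $p$, and a homogeneous polynomial $\Phi$ of degree
$W$ in the series $\vartheta_{u_i,c}$, with integer coefficients, such that
\[
\Theta\equiv\Phi\pmod p .
\]
Moreover, the product of any two of the series $\vartheta$ and
$\vartheta_{u_i,c}$ is a holomorphic modular form of weight $1$ on $\Gamma(M)$,
where $M=4d^2u_1\cdots u_n$.
\end{lemma}

\begin{proof}
Since $2$ is a unit in the discrete valuation ring $\Z_{(p)}$, the module
$L\otimes\Z_{(p)}$ has an orthogonal basis $e_1,\dots,e_n$. After multiplying
these vectors by integers prime to $p$, we may assume that they lie in $L_0$.
After reordering, $Q(e_i)=p^{a_i}u_i$, where $u_i$ is a positive integer prime
to $p$. The lattice $K=\bigoplus\Z e_i$ has index $d$ in $L$, with $p\nmid d$.

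Write a representative of $\gamma\in L/K$ as $\sum_i(\gamma_i/d)e_i$ with
$\gamma_i\in\Z$. The function $\nu$ is constant on each coset of $K$, so
\[
\Theta(q)=\sum_{\gamma\in L/K}\nu(\gamma)\prod_{i=1}^n
\vartheta_{u_i,\gamma_i}\bigl(q^{p^{a_i}}\bigr).
\]
Every $h\in\Z[[q^{1/d^2}]]$ satisfies $h(q^p)\equiv h(q)^p\pmod p$. Hence we may
take
\[
\Phi=\sum_{\gamma\in L/K}\nu(\gamma)\prod_{i=1}^n
\vartheta_{u_i,\gamma_i}^{\,p^{a_i}} .
\]

For the last assertion, let $u,u'\in\{1,u_1,\dots,u_n\}$, and let $B$ be the
even lattice $\Z^2$ with quadratic form $d^2(uy^2+u'y'^2)$. Its level divides
$M$, and $d^{-2}\Z^2\subset B^*$. Splitting the summation variables into classes
modulo $d^2$ expresses $\vartheta_{u,c}\vartheta_{u',c'}$ as a sum of theta
series of cosets of $B$ in $B^*$. These are holomorphic modular forms of weight
$1$ on $\Gamma(M)$, by the theorem of Hecke and Schoeneberg
\cite[Section 3.1]{Eb}.
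\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $(L,L_0,\nu)$ be a fully critical weighted lattice of rank $n$. Let
$p\ge5$ be a prime that divides $\det L$ and does not divide
$\nu(0)\,[L:L_0]$. Then there is an integer $j\ge1$ such that
\[
j\equiv v+an\pmod2
\qquad\text{and}\qquad
0\le n-j(p-1)\le\sum_{i=1}^n p^{a_i-a}.
\]
In particular $p\le n+1$. If $p=n+1$, then $\Theta\equiv\nu(0)\pmod p$.
\end{theorem}

\begin{proof}
Take $\Phi$ and $M$ from Lemma~\ref{weight}. Let $\varepsilon\in\{0,1\}$ be the
parity of $n$. It is also the parity of $W$, so
\[
F=\Phi\cdot\vartheta^{\varepsilon p^a}
\]
is a homogeneous polynomial of even degree $W+\varepsilon p^a$ in unary theta
series. By Lemma~\ref{weight}, $F$ is a modular form on $\Gamma(M)$ with integer
coefficients, of weight
\[
k=\tfrac12(W+\varepsilon p^a).
\]

Let $f\in R^k$ be the reduction of $F$. Its expansion is the reduction of
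$\Theta(q)\,\vartheta(q^{p^a})^{\varepsilon}$. This has the nonzero constant
term $\nu(0)$, and it is a power series in $q^{p^a}$ by Lemma~\ref{div}.
Corollary~\ref{iter} gives
\[
f=A^bg^{p^a},\qquad g\in R^\kappa,\qquad b,\kappa\ge0 .
\]
Put $\rho=2\kappa-\varepsilon$. Comparing weights, we obtain
\begin{equation}\label{key}
W=2b(p-1)+p^a\rho .
\end{equation}

We first check that $\rho\ge0$. This is clear when $n$ is even. When $n$ is odd,
$F^2=\Phi^2\cdot(\vartheta^2)^{p^a}$ is a product of holomorphic modular forms,
and $\vartheta^2$ vanishes at the cusp $1/2$. So $f$ vanishes at a cusp. Since
$A$ does not, $g$ is not constant. Thus $\kappa\ge1$ and $\rho\ge1$.

Next, $p$ divides $\det L$, so $a\ge1$, whereas $a_1=0$. Equation \eqref{key}
therefore gives
\begin{equation}\label{less}
\rho\le p^{-a}W=\sum_{i=1}^n p^{a_i-a}<n .
\end{equation}

Finally we reduce \eqref{key} modulo $2(p-1)$. For every $s\ge0$, the integer
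$(p^s-1)/(p-1)$ is a sum of $s$ odd numbers. Hence
$p^s\equiv1+s(p-1)\pmod{2(p-1)}$, and \eqref{key} becomes
\[
n+v(p-1)\equiv\rho+a\rho(p-1)\pmod{2(p-1)} .
\]
Since $\rho\equiv n\pmod 2$, we conclude that $n-\rho=j(p-1)$ for an integer
$j\equiv v+an\pmod2$. By \eqref{less}, $j\ge1$. This proves the first assertion.

If $p=n+1$, then $j=1$ and $\rho=0$. So $\varepsilon=\kappa=0$, the form $g$ is
constant, and $\Theta$ is constant modulo $p$.
\end{proof}

For lattices the theorem applies to every prime $p\ge5$ dividing the
determinant, and it applies to the dual lattice as well. Write $\gamma_n$ for
Hermite's constant and $s(L)$ for the number of minimal vectors of $L$.

\begin{corollary}\label{smooth}
Let $L$ be a lattice of rank $n\ge2$ all of whose layers are $2$-designs,
normalized as in Section~\ref{normal}.
\begin{enumerate}
\item\label{c1} Every prime divisor of $\det L$ is at most $n+1$.
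\item\label{c2} If a prime $p\ge5$ with $p>n/2+1$ divides $\det L$, then
$v_p(\det L)$ is odd and $n\,v_p(N)$ is even.
\item\label{c3} If $p=n+1\ge5$ is a prime dividing $\det L$, then the size of
every layer is divisible by $p$.
\item\label{c4} The level satisfies $N\le(\gamma_n/n)^2\,s(L)\,s(L^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The primes $2$ and $3$ are at most $n+1$. So \eqref{c1} and \eqref{c3} follow
from Theorem~\ref{main}.

If $p>n/2+1$, the inequality $j(p-1)\le n$ forces $j=1$, so $v+an$ is odd. By
Lemma~\ref{crit} the same argument applies to $L^*$. It shows that $(an-v)+an$
is odd. Hence $v$ is odd and $an$ is even, which is \eqref{c2}.

For \eqref{c4}, let $m$ and $m^*$ be the minima of the normalized quadratic
forms of $L$ and $L^*$. Lemma~\ref{div} gives $2m\ge nN/s(L)$ and
$2m^*\ge nN/s(L^*)$. On the other hand, $4mm^*/N$ is the product of the minimal
norms of $L$ and of its dual, which is at most $\gamma_n^2$. Combining these
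inequalities gives \eqref{c4}.
\end{proof}

\noindent\textit{Remark.} The root lattice $\mathsf A_{p-1}$ is fully critical,
with rank $p-1$ and determinant $p$. So \eqref{c1} is sharp whenever $n+1$ is
prime. The threshold in \eqref{c2} is sharp too. Indeed,
$\mathsf A_{p-1}\oplus\mathsf A_{p-1}$ is fully critical, with $p=n/2+1$ and
determinant $p^2$.

\medskip

We now return to energy minimization.

\begin{theorem}\label{univ}
Suppose that $L$ is a universally optimal lattice in dimension $n\ge2$, and let
$N$ be the level of its normalization. Then this normalization has determinant
$N^{n/2}$, and
\[
\gamma_n=\frac{2m}{\sqrt N}\quad\text{for an integer }m,
\qquad\sqrt N\le\frac{\gamma_n\,s(L)}{n}.
\]
Every prime divisor of $N$ is at most $n+1$, and at most $n/2+1$ when $4$
divides $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{crit}, $L$ is fully critical. By the Poisson formula, $L^*$ is
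universally optimal too. So $\theta(t,L)=\theta(t,L^*)$ for all $t$, and the two
lattices have the same norms with the same multiplicities. They are therefore
normalized by the same factor. Since their covolumes agree, we get
$\det G=\det(NG^{-1})$, that is, $\det G=N^{n/2}$.

Letting $t\to\infty$ shows that $L$ is a densest lattice. Hence
$\gamma_n=2m/\sqrt N$, where $m$ is the minimum of $Q$. The bound on $\sqrt N$
and the bound $n+1$ on its prime divisors are parts \eqref{c4} and \eqref{c1} of
Corollary~\ref{smooth}.

If $4$ divides $n$, then $v_p(\det G)=n\,v_p(N)/2$ is even for every $p$. Part
\eqref{c2} then excludes the primes $p\ge5$ with $p>n/2+1$. The primes $2$ and
$3$ are at most $n/2+1$ because $n\ge4$.
\end{proof}

Cohn and Kumar \cite{CK} pose the problem of universal optimality for periodic
sets. The Gaussian energy of $\Lambda=\bigsqcup_{i=1}^h(x_i+L_0)$ is, again up
to an additive constant,
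\[
E_t(\Lambda)=\frac1h\sum_{i=1}^h\sum_{y\in\Lambda}e^{-\pi t\norm{y-x_i}^2}.
\]

\begin{theorem}\label{periodic}
Suppose that $\Lambda$ minimizes $E_t$ for every $t>0$ among the periodic sets
of the same point density in $\R^n$, $n\ge2$. Then the differences of points of
$\Lambda$ generate a lattice $L$ proportional to an integral lattice. After
normalization, every prime divisor of $\det L$ is at most $n+1$ or divides
$h\,[L:L_0]$.
\end{theorem}

\begin{proof}
Differentiating with respect to $x_i$ gives
\[
\sum_{y\in\Lambda}(y-x_i)e^{-\pi t\norm{y-x_i}^2}=0\qquad(t>0).
\]
The terms with $y\in x_i+L_0$ may be included here because they cancel in
pairs. As in Lemma~\ref{crit}, the vectors $y-x_i$ of each fixed length sum to
zero.

Join two points of $\Lambda$ when their distance is at most $R$, with $R$ so
large that the resulting graph is connected. Every point is then the barycenter
of its neighbours. Let $\varphi:\R^n\to\Q$ be a $\Q$-linear map vanishing on
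$L_0$. It is harmonic on the graph and takes at most $h$ values there, so it is
constant on $\Lambda$ by the maximum principle. Since $\varphi$ was arbitrary,
all differences of points of $\Lambda$ lie in $\Q L_0$. They fall into finitely
many cosets of $L_0$, so they generate a lattice $L\supset L_0$.

For $x\in L$, put $\nu(x)=\#\{i : x_i+x\in\Lambda\}$. This function is even and
$L_0$-periodic, with $\nu(0)=h$. For every $g\in\mathrm{SL}_n(\R)$,
\[
h\,E_t(g\Lambda)=\sum_{x\in L}\nu(x)e^{-\pi t\norm{gx}^2}.
\]
By Lemma~\ref{crit}, $(L,L_0,\nu)$ is fully critical. The assertions follow
from Section~\ref{normal} and Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} R.~Bacher, \emph{Unimodular lattices without nontrivial
automorphisms}, Internat. Math. Res. Notices (1994), no.~2, 91--95.

\bibitem{BKN} S.~B\"ocherer, H.~Kodama and S.~Nagaoka, \emph{On the kernel of
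the theta operator mod $p$}, arXiv:1707.03680.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of
points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko and M.~Viazovska,
\emph{Universal optimality of the $E_8$ and Leech lattices and interpolation
formulas}, Ann. of Math. \textbf{196} (2022), 983--1082.

\bibitem{CL} R.~Coulangeon and G.~Lazzarini, \emph{Spherical designs and heights
of Euclidean lattices}, arXiv:1401.2891.

\bibitem{DT} N.~Dummigan and P.~H.~Tiep, \emph{Congruences for certain theta
series}, J. Number Theory \textbf{71} (1998), 86--105.

\bibitem{Eb} W.~Ebeling, \emph{Lattices and codes}, third edition, Springer
Spektrum, 2013.

\bibitem{Feit} W.~Feit, \emph{On integral representations of finite groups},
Proc. London Math. Soc. (3) \textbf{29} (1974), 633--683.

\bibitem{Gar} N.~Gargava, \emph{On two counterexamples in the geometry of
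numbers}, arXiv:2607.11695.

\bibitem{Katz1} N.~M.~Katz, \emph{$p$-adic properties of modular schemes and
modular forms}, Modular functions of one variable III, Lecture Notes in Math.
\textbf{350}, Springer, 1973, 69--190.

\bibitem{Katz2} N.~M.~Katz, \emph{A result on modular forms in characteristic
$p$}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601},
Springer, 1977, 53--61.

\bibitem{LW} S.~Luo and J.~Wei, \emph{On minima of theta and Epstein zeta
functions in dimension four}, arXiv:2609.37615.

\bibitem{Mon} H.~L.~Montgomery, \emph{Minimal theta functions}, Glasgow Math.
J. \textbf{30} (1988), 75--85.

\bibitem{SS} P.~Sarnak and A.~Str\"ombergsson, \emph{Minima of Epstein's zeta
function and heights of flat tori}, Invent. Math. \textbf{165} (2006), 115--151.

\bibitem{SP} R.~Schulze-Pillot, \emph{Some congruences for Siegel theta series},
arXiv:1412.7473.

\bibitem{Ven} B.~Venkov, \emph{R\'eseaux et designs sph\'eriques}, R\'eseaux
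euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math.
\textbf{37}, Geneva, 2001, 10--86.

\end{thebibliography}

\end{document}
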